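# The Speed of Information in Wireless Networks under Arbitrary Coding

Claude

*Autonomous unpublished manuscript*

**Abstract.** The information velocity of a Poisson wireless network is usually studied for packets that are decoded and forwarded hop by hop. We remove this restriction and determine the least time $T(R)$ in which any protocol can convey a bit over a distance $R$. The network is planar, with Rayleigh fading known at the receivers, a peak power constraint and path-loss exponent $\alpha>2$. We show that $T(R)$ has order $(\log R)^{1/\log_2(4/\alpha)}$ for $\alpha<4$, order $R^{\alpha-4}$ for $4<\alpha<5$, and order $R$ for $\alpha>5$. The optimal velocity is therefore never zero, is unbounded for $\alpha<5$, and is bounded for $\alpha>5$. When the fading is unknown, the threshold is $7/2$. The lower bounds on $T(R)$ come from a comparison of any coded fading network with a long-range percolation model.

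## 1. Introduction

How fast can information cross a large wireless network? In the standard formulation, the nodes form a Poisson point process (PPP). A packet moves from one node to another when the signal-to-interference-plus-noise ratio (SINR) between them exceeds a threshold. The information velocity is the distance covered per time slot over a long journey.

Baccelli, Błaszczyszyn and Haji-Mirsadeghi [2] showed that under ALOHA the mean delay is infinite, because of the voids of the PPP. Iyer and Vaze [11] obtained a positive velocity by power control, and asked for upper bounds on the velocity. Zheng [23] found a constant diffusion speed for scheduled multihop relaying. In these works a signal that cannot be decoded is discarded. Such a signal still carries information, and many nodes can pool their weak observations. Results on forwarding therefore do not bound what the network can do.

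For throughput, the step from forwarding [10] to arbitrary coding was taken by Xie and Kumar [22] and by Özgür, Lévêque and Tse [15]. For velocity, arbitrary coding has been studied mainly on a chain of separate noisy links, where the velocity is positive and trivially at most one hop per slot [13, 17, 18]. Schindelhauer, Oak and Janson [19] obtain very fast broadcast by aligning phases in a free-space model with a threshold reception rule. We know of no earlier work that determines the order of the optimal delay under arbitrary coding in a fading network.

In this paper we determine that order. The network is called *coherent* if each receiver knows the fading on its incoming links, and *noncoherent* if no node knows the fading. Put $s=\alpha$ in the first case and $s=2\alpha-2$ in the second. The least time $T(R)$ needed to convey one bit over a distance $R$ behaves as follows (Theorem 3.13).

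| | coherent, $s=\alpha$ | noncoherent, $s=2\alpha-2$ |
|---|---|---|
| $2<s<4$ | $\Theta\big((\log R)^{1/\log_2(4/\alpha)}\big)$ | $R^{o(1)}$ |
| $s=4$ | $\exp\Theta(\sqrt{\log R})$ | $R^{o(1)}$ |
| $4<s<5$ | $\Theta(R^{\alpha-4})$ | $\Theta(R^{2\alpha-6})$ |
| $s=5$ | $R^{1-o(1)}$ | $R^{1-o(1)}$ |
| $s>5$ | $\Theta(R)$ | $\Theta(R)$ |

No condition is placed on the node intensity, the power or the noise level. In the coherent network the threshold $\alpha=5$ persists under the average power constraint of [11]. So, once coding is allowed, the velocity has a finite upper bound for $\alpha>5$ and none for $\alpha<5$.

The coherent column shows the regimes and exponents that Chatterjee and Dey [5] found for long-range first-passage percolation, and the proof explains why. Evans and Schulman [7] and Polyanskiy and Wu [16] bound the flow of information by a percolation probability, using one contraction coefficient for each receiver. Applied directly, that bound does not see distance here, since every receiver hears every transmitter. Our main new tool, Lemma 3.2, treats the transmitters individually. It shows that a faded superposition is less informative than a noiseless view of a small random set of its inputs, however those inputs are correlated. We analyse the resulting percolation model by adapting the self-bounding inequality of [4, 5, 21] and renormalisation arguments of the kind used in [3, 5, 6].

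The fast protocols draw on hierarchical cooperation [15], computation over the air [14] and majority amplification of noisy samples [8]. Recursions with the same exponents occur in quantum state transfer [20]. The difficulty in our setting is that there is no time for long codes, so noise has to be removed inside the recursion. For $\alpha<4$ this must be done with exactly two recursive calls per level, since a third would change the exponent. Lemma 3.10 makes this possible.

## 2. System Model

Let $\Phi$ be a PPP of intensity $\lambda$ in $\mathbb R^2$. The nodes are the points of $\Phi$, a source $o=(0,0)$ and a destination $z=(R,0)$, where $R$ is a positive integer. The path loss is $\ell(x,y)=|x-y|^{-\alpha}\wedge1$, with $\alpha>2$.

A time slot is one use of the channel. As in [2, 11], the travel time of a signal is neglected. In slot $t$ a node $x$ either transmits a symbol $X_x(t)\in\mathbb C$ or listens, in which case $X_x(t)=0$. A listening node $y$ receives
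$$Y_y(t)=\sum_{x\ne y}\sqrt{\ell(x,y)}\,G_t(x,y)X_x(t)+Z_y(t).$$
The variables $G_t(x,y)\sim\mathcal{CN}(0,1)$ and $Z_y(t)\sim\mathcal{CN}(0,\mathsf N)$, with $\mathsf N>0$, are all independent. Thus the fading powers $|G_t(x,y)|^2$ are exponential. In the **coherent** model the listener also observes $(G_t(x,y))_x$. In the **noncoherent** model it does not.

All nodes know the node locations and share a clock and a random seed. The source also knows a uniform bit $U\in\{-1,1\}$. In a *protocol*, the action of a node in slot $t$ is an arbitrary function of what it knows after slot $t-1$. At the end, $z$ outputs an estimate $\hat U\in\{-1,1\}$.

Unless stated otherwise we impose the **peak constraint** $|X_x(t)|^2\le M$. Under the weaker **average constraint**, a node also tosses a fresh private coin in each slot, and only the mean of $|X_x(t)|^2$ over that coin must be at most $M$. This includes the power control of [11].

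The letters $c,C$ denote positive constants that do not depend on $R$, and $B(x,r)$ is a closed ball. For random variables $A_R$ we write $A_R\asymp g(R)$ if, for every $\delta>0$, there are $c,C$ such that $\mathbb P(cg(R)\le A_R\le Cg(R))\ge1-\delta$ for all large $R$.

## 3. Main Results and Proofs

**Definition 3.1.** Fix $\epsilon\in(0,1/2)$. The *delay* $T(R)$ is the least number of slots in which some protocol achieves $\mathbb P(\hat U\ne U\mid\Phi)\le\epsilon$.

We first bound $T(R)$ from below, starting with one receiver in one slot.

**Lemma 3.2.** *Let $U$ be a bounded real random variable and $u=(u_i)$ a complex random sequence with $|u_i|^2\le a_i$. Their joint law is arbitrary. Let $Y=\sum_iG_iu_i+Z$, where the $G_i$ and $Z$ are i.i.d. $\mathcal{CN}(0,1)$ and independent of $(U,u)$. For a set $I$ of indices put $J(I)=\operatorname{Var}\mathbb E[U\mid u_i,\,i\in I]$.*

*Let $\psi_i>0$ with $\sum_i\psi_i\le1$. Let $\xi$ be exponential with mean one and, given $\xi$, let $S$ contain each $i$ independently with probability $1-e^{-\xi\psi_i}$. Put $K=2000$.*

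*(a) If $\psi_i\ge Ka_i$ for all $i$, then $\operatorname{Var}\mathbb E[U\mid G,Y]\le\mathbb EJ(S)$.*

*(b) If $K\sum_ia_i^2/\psi_i\le1$, then $\operatorname{Var}\mathbb E[U\mid Y]\le\mathbb EJ(S)$.*

**Proof.** Put $f=U-\mathbb EU$ and $A=\sum a_i$. For a sequence $\mathbf i=(i_1,\dots,i_k)$, write $|\mathbf i|=k$ and $a_{\mathbf i}=\prod_l a_{i_l}$, define $\psi_{\mathbf i}$ likewise, and put $J(\mathbf i)=J(\{i_1,\dots,i_k\})$. If $\varphi$ is a function of $u_{i_1},\dots,u_{i_k}$, then
$$|\mathbb Ef\varphi|\le\|\varphi\|_\infty\sqrt{J(\mathbf i)}.\tag{1}$$
The set $S$ can be generated by drawing a Poisson$(\xi\sum\psi_i)$ number of independent indices with law proportional to $\psi$. This yields the sequence $\mathbf i$ with probability $\psi_{\mathbf i}(1+\sum\psi_i)^{-|\mathbf i|-1}$. Hence
$$\mathbb EJ(S)\ge\sum_{k\ge1}4^{-k}\sum_{|\mathbf i|=k}\psi_{\mathbf i}J(\mathbf i).\tag{2}$$

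(a) Let $(f',u')$ be an independent copy of $(f,u)$, and let $\mathbf E$ denote expectation over both with $G$ fixed. Put $v=\sum G_iu_i$, $v'=\sum G_iu_i'$ and $\sigma^2=\mathbf E|v|^2$. By Jensen's inequality, $\mathbf Ee^{-|y-v|^2}\ge\exp(-\frac32|y|^2-3\sigma^2)$. A Gaussian integration then gives
$$\operatorname{Var}\mathbb E[U\mid G,Y]=\mathbb E_G\int_{\mathbb C}\frac{(\mathbf Efe^{-|y-v|^2})^2}{\mathbf Ee^{-|y-v|^2}}\frac{dy}\pi\le2\,\mathbb E_G\Big[e^{3\sigma^2}\,\mathbf Eff'e^{|v|^2+|v'|^2+2v\bar v'+2\bar vv'}\Big].\tag{3}$$
Given $u,u'$, the variables $v,v'$ are Gaussian with variance at most $A\le1/K$. So $\mathbb E_Ge^{6\sigma^2}\le(1-6A)^{-1}\le2$, and the last exponential in (3) may be expanded termwise.

Put $m_{pq}=\mathbf Efv^p\bar v^q$, and note that $m_{00}=0$. The $n$th term of the expansion is a combination of products $m_{pq}m_{p'q'}$ with $p+q+p'+q'=2n$. Its coefficients are nonnegative and sum to $6^n/n!$.

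Let $b_k=\sum_{|\mathbf i|=k}a_{\mathbf i}J(\mathbf i)$. Since $J$ is increasing, $Ab_k\le b_{k+1}$. We claim that
$$\mathbb E_G|m_{pq}|^2\le k!\,b_k,\qquad k=p+q.\tag{4}$$
By Wick's formula, $\mathbb E_G\,v^p\bar v^q\bar v'^pv'^q$ is a sum of $k!$ terms of the form
$$\|u\|^{2j}\|u'\|^{2j}\Big(\sum u_i\bar u_i'\Big)^{p-j}\Big(\sum\bar u_iu_i'\Big)^{q-j}.$$
Multiplying such a term by $ff'$ and averaging gives $\sum_{|\mathbf i|=k-2j}\big|\mathbb Ef\|u\|^{2j}\tilde u_{\mathbf i}\big|^2$, where $\tilde u_{\mathbf i}$ is the product of the $u_{i_l}$ with the last $q-j$ factors conjugated. By (1) and the Cauchy–Schwarz inequality, this is at most
$$\sum_{|\mathbf i|=k-2j}a_{\mathbf i}\Big(\sum_{|\mathbf l|=j}a_{\mathbf l}\sqrt{J(\mathbf i,\mathbf l)}\Big)^2\le A^jb_{k-j}\le b_k.$$
This proves (4).

A Gaussian polynomial $m$ of degree at most $k$ satisfies $\|m\|_4\le3^{k/2}\|m\|_2$ [12, Chapter 5]. Also $\sqrt{k!k'!}\le2^nn!$ when $k+k'=2n$. Hölder's inequality with exponents $2,4,4$ now bounds (3) by
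$$2\sqrt2\sum_{n\ge1}36^n\max_{\substack{k+k'=2n\\k,k'\ge1}}\sqrt{b_kb_{k'}}\le3\Big(\sum_{k\ge1}6^k\sqrt{b_k}\Big)^2\le3\sum_{k\ge1}72^kb_k.$$
Since $\psi_i\ge Ka_i$, this is at most the right side of (2).

(b) Here $A\le K^{-1/2}<1/40$. The phase of $Y$ carries no information. Given $u$, the variable $|Y|^2$ has density $p_\chi(y)=(1+\chi)^{-1}e^{-y/(1+\chi)}$, where $\chi=\|u\|^2\le A$. Cauchy's estimate on the circle $|\chi|=1/10$ bounds its $k$th Taylor coefficient in $\chi$ by $\frac{10}9\,10^ke^{-10y/11}$. Also $p_\chi(y)\ge e^{-y}/(1+A)$. Therefore
$$\operatorname{Var}\mathbb E[U\mid Y]=\int_0^\infty\frac{(\mathbb Efp_\chi(y))^2}{\mathbb Ep_\chi(y)}\,dy\le2\Big(\sum_{k\ge1}10^k|\mathbb Ef\chi^k|\Big)^2\le2\sum_{k\ge1}200^k|\mathbb Ef\chi^k|^2.$$
By (1) and Cauchy–Schwarz,
$$|\mathbb Ef\chi^k|^2\le\Big(\sum_{|\mathbf i|=k}a_{\mathbf i}\sqrt{J(\mathbf i)}\Big)^2\le K^{-k}\sum_{|\mathbf i|=k}\psi_{\mathbf i}J(\mathbf i).$$
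Comparison with (2) completes the proof. $\square$

We now pass to the whole network, by an induction modelled on [16].

**Theorem 3.3 (Percolation bound).** *Fix a locally finite set of nodes containing $o$ and $z$, and deterministic peak powers $M_x(t)$. For each node $y$ and slot $t$, declare finitely many nodes, including $y$, to be* near. *Give the remaining,* far, *nodes weights $\psi_x$ that satisfy the hypotheses of Lemma 3.2 with $a_x=M_x(t)\ell(x,y)/\mathsf N$. Use part (a) in the coherent model and part (b) in the noncoherent model. Let $S_{y,t}$ consist of the near nodes and the random set of that lemma, chosen independently for each $(y,t)$. Then every protocol with $n$ slots satisfies*
$$(\mathbb EU\hat U)^2\le\mathbb P\big(\exists\,y_0=o,\,y_1,\dots,y_n=z\text{ with }y_{t-1}\in S_{y_t,t}\text{ for all }t\big).$$

**Proof.** We may let every node listen in every slot. Put $\mathcal I(\mathcal F)=\mathbb E\big[(\mathbb E[U\mid\mathcal F])^2\big]$, which is increasing in $\mathcal F$. Let $\mathcal H_t(A)$ be the knowledge of the nodes in $A$ after slot $t$, and let $O_{y,t}$ be the observation of $y$ in slot $t$.

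Let $\mathcal F$ be generated by variables from before slot $t$ and by observations of other nodes in slot $t$. Then
$$\mathcal I(\mathcal F\vee O_{y,t})\le\mathbb E_S\,\mathcal I\big(\mathcal F\vee\mathcal H_{t-1}(S_{y,t})\big).\tag{5}$$
To see this, reveal the symbols and fading coefficients of the near nodes and subtract their contribution from $Y_y(t)$. These coefficients are independent of everything that remains. Apply Lemma 3.2 to the remaining observation, under the conditional law given $\mathcal F$ and the near symbols, with $u_x=\sqrt{\ell(x,y)/\mathsf N}\,X_x(t)$. Since $X_x(t)$ is $\mathcal H_{t-1}(\{x\})$-measurable, (5) follows.

Applying (5) to the nodes of a finite set $A$, one at a time, gives
$$\mathcal I(\mathcal H_t(A))\le\mathbb E_S\,\mathcal I\Big(\mathcal H_{t-1}\Big(\bigcup_{y\in A}S_{y,t}\Big)\Big).$$
The union is finite almost surely. Iterate from $t=n$ and $A=\{z\}$. The result follows from $\mathcal I(\mathcal H_0(A))=\mathbf 1\{o\in A\}$ and $(\mathbb EU\hat U)^2\le\mathcal I(\mathcal H_n(\{z\}))$. $\square$

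To apply this to the PPP, divide the plane into cells $q+[0,1)^2$, $q\in\mathbb Z^2$. Let $w_q$ be one plus the number of points of $\Phi$ in cell $q$. Add silent nodes so that cell $q$ holds exactly $w_q$ nodes.

For $q\ne q'$, call the edge $(q,q')$ *open* in slot $t$ if $S_{y,t}$ meets cell $q'$ for some $y$ in cell $q$. An *open path* uses open edges in strictly increasing slots. All our choices of near sets and weights will have two properties.

- The law of this graph is invariant under translations of $\mathbb Z^2$ and permutations of the slots.
- There are independent variables $\omega_q$, collecting all the randomness attached to cell $q$, such that the states of $(q,q')$ depend only on $\omega_q$ and $\omega_{q'}$.

Let $\mathcal T$ be the least $t$ for which an open path leads from $0$ to $(-R,0)$ in slots $1,\dots,t$. Reversing time in Theorem 3.3 and using Markov's inequality gives
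$$\mathbb P(T(R)\le t)\le(1-2\epsilon)^{-2}\,\mathbb P(\mathcal T\le t).\tag{6}$$

For $\Gamma\ge1$, we say that $H(s,\Gamma)$ holds if, whenever $1\le\rho\le r\wedge R$,
$$\mathbb P\big(\text{in slot 1 an open edge longer than }\rho\text{ starts in }B(0,r)\big)\le\Gamma r^2\rho^{2-s}.$$

**Lemma 3.4.** *The near sets and weights can be chosen so that (6) and the following statements hold.*

*(a) Coherent model. Given $(w_q)$, the slots are independent and $(q,q')$ is open with probability at most $W_qW_{q'}|q-q'|^{-\alpha}$. Here $W_q\ge1$ is a function of $w_q$ with all moments finite. In particular $H(\alpha,C)$ holds.*

*(b) Coherent model with the average constraint. $H(s,C)$ holds for any chosen $s\in(4,\alpha)$.*

*(c) Noncoherent model. $H(s,C)$ holds for any chosen $s\in(4,2\alpha-2)$. If $3<\alpha<7/2$, one can instead obtain $H(s,CR^{s-2\alpha+2})$ for some $s\in(2\alpha-2,5)$.*

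**Proof.** Let $y$ lie in cell $q$ and $x$ in cell $q'$, and put $d=|q-q'|$. Then $\ell(x,y)\le Cd^{-\alpha}$. Below, $C_1$ and then $C_2$ are large constants. In each case the near set is finite by the Borel–Cantelli lemma.

(a) Call $x$ near if $d^{(\alpha-2)/2}\le C_2w_{q'}$. Otherwise put $\psi_x=C_1d^{-\alpha}\ge Ka_x$. Then $\sum_x\psi_x\le C_1C_2^{-1}\sum_{q'\ne q}d^{-(\alpha+2)/2}\le1$. The edge bound holds with $W_q=Cw_q^{2\alpha/(\alpha-2)}$.

(b) Generate $|X_x(t)|^2$ as the upper $\zeta_{x,t}$-quantile of its conditional law, where the $\zeta_{x,t}$ are i.i.d. uniform on $(0,1)$. Then draw the node's coin from its conditional law. This does not change the law of the protocol, and $|X_x(t)|^2\le M/\zeta_{x,t}$ by Markov's inequality. We apply Theorem 3.3 conditionally on all the $\zeta_{x,t}$. Averaging over them gives (6).

Let $P_{q',t}$ be the sum of $1/\zeta_{x,t}$ over cell $q'$. A union bound gives $\mathbb P(P_{q',t}>u)\le\mathbb Ew_{q'}^2/u$. Call $x$ near if $d^{s-2}\le C_2P_{q',t}$, and otherwise put $\psi_x=C_1d^{-\alpha}/\zeta_{x,t}$. Then $\sum_x\psi_x\le C_1C_2^{-1}\sum_{q'\ne q} d^{s-2-\alpha}\le1$.

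Far nodes open a given edge with probability at most $Cd^{-\alpha}\log(2+d)\le Cd^{-s}$. Near nodes open some edge longer than $\rho$ from $B(0,r)$ with probability at most
$$C\sum_{q'}\max(\rho,|q'|-r)^{2-s}\le Cr^2\rho^{2-s}.$$

(c) Let $0<\eta<2\alpha-6$, $R_0\ge1$ and $\phi(d)=(d/R_0)^\eta\vee(R_0/d)^\eta$. Call $x$ near if $d\le C_2R_0^\eta w_{q'}$, and otherwise put $\psi_x=C_2w_{q'}d^{2-2\alpha}\phi(d)$. Uniformly in $R_0$,
$$\sum_x\psi_x\le\frac1{C_2}\sum_{q'\ne q}d^{4-2\alpha+\eta}\le1,\qquad\sum_x\frac{a_x^2}{\psi_x}\le\frac C{C_2}\sum_{q'\ne q}\frac1{d^2\phi(d)}\le\frac1K.$$
Far nodes open a given edge with probability at most $Cd^{2-2\alpha}\phi(d)$. Taking $R_0=1$ and $\eta=2\alpha-2-s$ gives the first claim.

For the second, take $R_0=R$ and $\eta$ so small that $s=2\alpha-2+\eta<5$. The far nodes contribute at most $CR^\eta r^2\rho^{2-s}$. The claimed bound is trivial unless $\rho^{s-4}>R^\eta$. In that case a near node at distance $d>\rho$ requires $C_2w_{q'}\ge d^{5-s}$, which has probability at most $Cd^{-s}$. $\square$

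**Proposition 3.5.** *Suppose that $H(s,\Gamma)$ holds. If $4<s<5$, then $\mathbb P(\mathcal T<t)\le C\Gamma tR^{4-s}$ for all $t\ge1$. If $s>5$ and $\Gamma$ is constant, then $\mathbb P(\mathcal T<cR)\to0$ for some $c>0$.*

**Proof.** The *duration* of a path that uses slots $t_1<\dots<t_k$ is $t_k-t_1+1$. For an integer $t\ge1$, let $p(r,t)$ be the probability that there is an open path which

- starts in $B(0,r)$ in one of the slots $1,\dots,t$,
- has duration less than $t$ and no edge longer than $r$, and
- ends at distance at least $r$ from its start.

We stop such a path when it first reaches that distance. The event therefore depends only on the $\omega_q$ with $q\in B(0,3r)$. Clearly $p(r,1)=0$, and
$$\mathbb P(\mathcal T<t)\le p(R,t)+\Gamma tR^{4-s}.\tag{7}$$

Put $\kappa=s+3$. We claim that there is a constant $L_*\ge24$ such that, if $L_*\le L\le r$, $Lr\le R$ and $t'\le(L-12)t$, then
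$$p(Lr,t')\le L^\kappa\big(p(r,t)^2+\Gamma tr^{4-s}\big).\tag{8}$$
An open edge longer than $r/L$ starts in $B(0,3Lr)$ during the first $2t'$ slots with probability at most $18L^{s+1}\Gamma tr^{4-s}$. Suppose there is none, and take a path as in the definition of $p(Lr,t')$.

Cut the path at its first vertices at distance at least $i(r+r/L)$ from the start, for $0\le i\le L-1$. This gives at least $L-2$ pieces, each with displacement at least $r$. At least eleven of them have duration less than $t$, and two of these start at least $10r$ apart. Cover the possible starting points by $O(L^2)$ balls of radius $r$, and the starting slots by $O(L)$ blocks of length $t$. Two translates of the event defining $p(r,t)$ then occur with centres at least $8r$ apart, and such translates are independent. This has probability at most $CL^6p(r,t)^2$, which proves (8).

Let $4<s<5$. Fix a large $L$ such that $D=L^{s-4}$ is an integer and $D\le L-12$. Let $n$ be the least integer with $D^n\ge t$, and put $t_j=D^j$ and $r_j=RL^{j-n}$. The number $\delta=\Gamma t_jr_j^{4-s}$ does not depend on $j$, and is at most $D\Gamma tR^{4-s}$. We may assume that $\delta$ is small, and then $r_0\ge L$. Induction with (8) gives $p(r_j,t_j)\le2L^\kappa\delta$ for $j\le n$. Now apply (7) with $t_n$.

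Let $s>5$. Put $L_j=(j+j_0)^2$, $r_{j+1}=L_jr_j$, $t_0=1$ and $t_{j+1}=(L_j-12)t_j$. Take $j_0$ large. Then take $r_0$ so large that $r_j\ge L_*L_j$ and $\Gamma r_j^{5-s}\le L_j^{-4\kappa}$ for all $j$. Since $\sum 1/L_j<\infty$, we have $cr_j\le t_j\le r_j$. Induction gives $p(r_j,t_j)\le L_j^{-2\kappa}$ while $r_j\le R$.

Take the last $j$ with $L_*r_j\le R$, and apply (8) once more with $L=R/r_j<L_*L_j$ and $t'=\lfloor(L-12)t_j\rfloor$. Then $cR\le t'\le R$ and $p(R,t')\to0$. Now apply (7). $\square$

**Proposition 3.6.** *Consider the graph of Lemma 3.4(a). If $\alpha<4$, put $\Delta=1/\log_2(4/\alpha)$; then $\mathbb P(\mathcal T\le c(\log R)^\Delta)\to0$ for some $c>0$. If $\alpha=4$, then $\mathbb P(\log\mathcal T\le c\sqrt{\log R})\to0$ for some $c>0$.*

**Proof.** Put
$$h_t(q)=\mathbb E\big[W_0W_q\mathbf 1\{\text{an open path leads from }0\text{ to }q\text{ within }t\text{ slots}\}\big],\qquad V(t)=\sum_qh_t(q),$$
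where the empty path counts when $q=0$.

For $q\ne0$ the path may be taken self-avoiding. It contains an edge $(a,b)$ of length at least $|q|/t$, in some slot $u+1$. The parts before and after this edge share no cell. Given $(w_q)$, the state of the edge is independent of the existence of two such parts, and it is open with probability at most $W_aW_b(t/|q|)^\alpha$.

We use the van den Berg–Kesten–Reimer inequality: under a product measure on $\mathbb R^n$, the probability that two Borel events occur on disjoint sets of coordinates is at most the product of their probabilities [1, Theorem 6]. Code each $\omega_q$ by one real number, restrict the paths to a finite box, and let the box grow. Apply the inequality to the events "the first part exists and $W_0W_a>x$" and "the second part exists and $W_bW_q>x'$". Integrating over $x,x'>0$ and summing over $a,b,u$ gives
$$h_t(q)\le(t/|q|)^\alpha\,\Sigma_t,\qquad\Sigma_t=\sum_{u=0}^{t-1}V(u)V(t-1-u).\tag{9}$$
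Since also $h_t(q)\le\mathbb EW_0^2$, summation over $q$ gives $V(t)\le Ct^2\Sigma_t^{2/\alpha}$. Thus $F(n)=\log V(n-1)$ is finite and nondecreasing. With $\gamma=2/\alpha$ it satisfies
$$F(n)\le C\log n+\gamma\max_{\substack{n_1+n_2=n\\ n_1,n_2\ge1}}\big(F(n_1)+F(n_2)\big),\qquad n\ge2.\tag{10}$$

If $\alpha=4$, then (10) gives $F(n)\le2C\log n+F(\lfloor n/2\rfloor)$. Hence $F(n)=O(\log^2n)$.

If $\alpha<4$, put $\beta=1/\Delta\in(0,1)$, so that $\gamma2^{1-\beta}=1$. We show by induction that $F(n)\le K_1n^\beta-K_2\log n$, where $K_2=(C+1)/(2\gamma-1)$ and $K_1$ is large. A large $K_1$ covers all $n$ with $\log n\le2\gamma K_2\log4$. For larger $n$ there are two cases.

- If $n_1,n_2\ge n/4$, concavity bounds the right side of (10) by $C\log n+K_1n^\beta-2\gamma K_2\log(n/4)$.
- Otherwise, strict concavity bounds it by $C\log n+(1-c)K_1n^\beta$.

Both bounds are at most $K_1n^\beta-K_2\log n$, which completes the induction.

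By (9), $\mathbb P(\mathcal T\le t)\le R^{-\alpha}t^{\alpha+1}V(t)^2$. The two claims follow. $\square$

We turn to protocols, all of which obey the peak constraint. Put $\nu=1$ in the coherent model and $\nu=2$ in the noncoherent model.

**Lemma 3.7.** *Suppose that all nodes of a set $\mathcal C$ transmit $\sqrt M\,d$, where $d\in\{0,1\}$. Let $y$ be a listener with $g=\sum_{x\in\mathcal C}\ell(x,y)\ge g_0$. Suppose that the sum of $\ell(x,y)$ over the other transmitters is at most $\iota g$, where $\iota\le1$. Then $y$ can form an estimate of $d$ with the following property. For fixed transmitted symbols and $0<\delta\le1$, an average of $n$ such estimates, from distinct pairs of listener and slot, is within $\iota+\delta$ of $d$ except with probability $2\exp\big(-cn\delta^2/(1+g_0^{-\nu})\big)$.*

**Proof.** In the noncoherent model use $(|Y_y|^2-\mathsf N)/(Mg)$. In the coherent model use $\operatorname{Re}(\bar QY_y)/(\sqrt Mg)$, where $Q=\sum_{x\in\mathcal C}\sqrt{\ell(x,y)}\,G_t(x,y)$. The estimates are independent, have means in $[d,d+\iota]$, and have sub-exponential norms at most $C(1+g_0^{-\nu/2})$. Bernstein's inequality gives the claim. $\square$

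The first protocol runs the code of Ling and Scarlett [13] along a percolation highway, as in [9].

**Proposition 3.8.** *In both models and for every $\alpha>2$, $\mathbb P(T(R)\le CR)\to1$ for some $C$.*

**Proof.** Take a strip of $n\times h$ squares of side $a$, with a corner at $o$, where $n=\lceil R/a\rceil$ and $h=\lceil\log R\rceil$. Suppose there are fewer than $h/2$ disjoint left–right crossings by nonempty squares. By Menger's theorem and planar duality, some self-avoiding top–bottom path, with diagonal steps allowed, then has at least $h/2$ empty squares among its first $h$. This has probability at most $n16^he^{-\lambda a^2h/2}$, which tends to zero for a large constant $a$.

So with high probability some crossing has at most $2n$ squares. Choose one relay in each of them. By Lemma 3.7, $o$ can reach the first relay, and the last relay can reach $z$, each with error at most $\epsilon/3$ in $O((\log R)^{2\alpha})$ slots.

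Colour the squares with a large constant period in each direction, and let the colours transmit in turn. By Lemma 3.7, in a *round* of constant length every relay can pass a bit to the next, with conditional error probability at most $p_0=1/100$. The errors are therefore dominated by independent *faults* of probability $p_0$.

We construct level-$j$ links. Such a link spans $4^j$ hops, accepts a bit every $3^j$ rounds and delivers it after $t_j$ rounds. A level-$0$ link is one hop. A level-$(j+1)$ link sends three successive copies of its bit through four level-$j$ links in series and takes the majority. Then $t_{j+1}=4t_j+2\cdot3^j$, so $t_j=3\cdot4^j-2\cdot3^j$.

Call a use of this link faulty if at least two copies meet a faulty use at level $j$. A use that is not faulty is correct. The fault probabilities satisfy $p_{j+1}\le3(4p_j)^2$, so they tend to zero. Pad the chain with perfect virtual hops until its length is a power of four. The bit then crosses it in $O(R)$ slots. $\square$

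The second protocol computes sums recursively. Working modulo one keeps the number of digits bounded at the largest scale, which avoids logarithmic losses.

**Proposition 3.9.** *Let $0<\theta<1$ and $\theta\ge\nu(\alpha-2)-2$. Then $\mathbb P(T(R)\le CR^\theta)\to1$ for some $C$.*

**Proof.** *Counting rounds.* Consider a tiling by squares of side $r\ge1$. Suppose that the nodes of each square form at most $k$ groups, of sizes between $m$ and $4m$, and that the nodes of each group hold a common binary digit. Let $D$ be the sum of the digits of the groups in a square.

Colour the squares with period $k$ in each direction. For each colour and each $l\le k$, the $l$th groups in the squares of that colour transmit their digits for $\lceil k^4(1+r^{\nu\alpha}m^{-\nu-1})\rceil$ slots. Lemma 3.7 applies to the other nodes of those squares, with $g_0=m(2r)^{-\alpha}$, $\iota=Ck^{-\alpha}$ and $\delta=1/(8k)$.

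Each node $y$ adds its own digit to its time-averaged estimates of the other digits, obtaining a number $V_y$. For large $k$, the average of $V_y$ over a given group is within $1/4$ of $D$, except with probability $2ke^{-ck^2}\le e^{-k}$. The number of slots in this *counting round* is at most
$$2k^7\big(1+r^{\nu\alpha}m^{-\nu-1}\big).\tag{11}$$

*Scales.* Put $\eta=\theta/(30+4\alpha)$. For a large constant $\Lambda_0$, define
$$L_i=\lceil\Lambda_i^\eta\rceil,\qquad\Lambda_{i+1}=L_i\Lambda_i,\qquad r_i=2R\Lambda_0/\Lambda_i.$$
Tile $[0,2R)^2$ by nested squares, those of depth $i$ having side $r_i$. Let $I$ be the first index with $r_I\le R^{2\eta}$. For large $R$ we have $r_I\ge R^\eta$. So with high probability every square of depth $i\le I$ holds between $\lambda r_i^2/2$ and $2\lambda r_i^2$ nodes.

For $i<I$, the groups of a depth-$i$ square are its $k_i=L_i^2$ subsquares. For $i=I$ the groups are single nodes and $k_I=\lceil2\lambda r_I^2\rceil$. We regard single nodes as squares of depth $I+1$.

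*Recursion.* Put $\epsilon_0=1/8$, $\epsilon_{i+1}=\epsilon_i/(2k_i)$ and $b_i=\lceil\log_2(1/\epsilon_{i+1})\rceil$. In procedure $\mathcal P_i$ each node starts with an element of $\mathbb R/\mathbb Z$. All nodes of a depth-$i$ square end with one common value, within $\epsilon_i$ of the sum of their inputs. All squares run in parallel. Procedure $\mathcal P_{I+1}$ does nothing, and $\mathcal P_i$ is as follows.

1. Run $\mathcal P_{i+1}$. Each group truncates its result to $b_i$ binary digits.
2. For each digit position $p\le b_i$, run a counting round for the digit sum $D_p$. Then run $\mathcal P_{i+1}$ on the inputs $V_y/(2k_in_y)$, where $n_y$ is the size of the group of $y$. The result, multiplied by $2k_i$, is within $1/4+1/8$ of $D_p$ modulo $2k_i$. Since $0\le D_p\le k_i$, every node learns $D_p$.
3. Output $\sum_p2^{-p}D_p$ modulo one. The error is at most $2k_i\epsilon_{i+1}=\epsilon_i$.

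Run $\mathcal P_0$ with input $(1+U)/4$ at the source and $0$ elsewhere. If no counting round fails, the destination learns $U$.

*Cost.* We have $b_i\le C\log\Lambda_i$ and $\log\Lambda_i\ge(1+\eta)^i\log\Lambda_0$. For large $\Lambda_0$, the number of counting rounds at depth $i$ is therefore at most
$$\prod_{l\le i}(b_l+1)\le\exp\big(C(\log\log\Lambda_i)^2\big)\le\Lambda_i^\eta.$$
The total failure probability is at most $\sum_i\Lambda_i^{2+\eta}k_ie^{-k_i}$. Since $k_i\ge\Lambda_i^\eta$, this is less than $\epsilon$ for large $\Lambda_0$.

By (11), depth $i<I$ uses at most $C\Lambda_i^\eta L_i^{20}r_i^\theta\le C\Lambda_i^{21\eta-\theta}R^\theta$ slots. These bounds sum to $O(R^\theta)$. Depth $I$ uses at most $C\Lambda_I^\eta r_I^{14+2\alpha}\le CR^{(29+4\alpha)\eta}\le CR^\theta$ slots. $\square$

For $\alpha\le4$ we cannot afford one recursive call per digit. The third protocol passes on a single bit per node, and we track only its bias. The next lemma shows that lower bounds on the bias of the form $(A+a/x)^{-1}$ are preserved from one scale to the next.

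**Lemma 3.10.** *Let $k\ge16$ and $1\le A\le2$. Let $F:[-1,1]\to[-1,1]$ be odd and nondecreasing, with $F(u)\ge(A+1/(\sqrt k\,u))^{-1}$ for $u>0$. Let $\bar\beta$ be the average of $k$ i.i.d. variables in $[-1,1]$, whose law has mean $\mu>0$ and stochastically dominates a symmetric law on $[-1,1]$. Let $D$ be independent of them and uniform on $[-4/\sqrt k,4/\sqrt k]$. Then*
$$\mathbb EF\Big(\frac{\bar\beta+D}2\Big)\ge\Big(A+\frac{500}{\sqrt k\,\mu}\Big)^{-1}.$$

**Proof.** Put $x=\sqrt k\mu$ and $d=4/\sqrt k$.

If $x\ge16$, Chebyshev's inequality gives $(\bar\beta+D)/2\ge\mu/4$, except with probability $16/x^2$. The expectation is then at least $(A+4/x)^{-1}-32/x^2\ge(A+32/x)^{-1}$.

For $x<16$ it suffices to prove the lower bound $(x\wedge1)/30$. The function $H(u)=\mathbb EF((u+D)/2)$ is odd, nondecreasing and Lipschitz. For almost every $u\in[-d,d]$,
$$H'(u)=\frac{F(\frac{u+d}2)-F(\frac{u-d}2)}{2d}\ge\frac{F(d/2)}{2d}\ge\frac{\sqrt k}{20}.$$
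Couple the variables $\beta_i$ with symmetric variables $\beta_i^0\le\beta_i$, independently for different $i$. If $x>1$, replace $\beta_i$ by $\beta_i^0+(\beta_i-\beta_i^0)/x$. This does not increase $\mathbb EH(\bar\beta)$, so we may assume $x\le1$.

We have $\mathbb EH(\bar\beta^0)=0$. Change $\beta_i^0$ to $\beta_i$, one index at a time. At each step the sum of the other terms, divided by $k$, has second moment at most $2/k$. It therefore lies in $[-3/\sqrt k,3/\sqrt k]$ with probability at least $7/9$. Each step increases the expectation by at least $\frac79\cdot\frac{\sqrt k}{20}\cdot\frac\mu k$, and the $k$ steps give at least $x/30$. $\square$

**Proposition 3.11.** *Consider the coherent model and let $\delta>0$. For some $C$ and all large $R$, with probability at least $1-\delta$, we have $T(R)\le C(\log R)^\Delta$ if $\alpha<4$, and $\log T(R)\le C\sqrt{\log R}$ if $\alpha=4$.*

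**Proof.** *Clusters.* Take nested grids with a corner at $o$ and sides $r_j=2^{e_j}r_0$, $0\le j\le J$. Here $0=e_0<e_1<\cdots$ are integers and $r_J>R$. A level-$(j+1)$ square has $2k_j=4^{e_{j+1}-e_j}$ subsquares. We will choose the $e_j$ so that $\sum_jk_j^{-1/2}$ is as small as we wish.

A level-$0$ square is *good* if it holds at least two points of $\Phi$. We select two of them, a *talker* and a *listener*, and call the pair a *station*. A level-$(j+1)$ square is good if at least $k_j$ of its subsquares are good, and we select exactly $k_j$ of them. A good level-$j$ square thus carries a *cluster* of $n_j=2^{-j}4^{e_j}$ stations.

Let $p_j$ be the probability that a level-$j$ square is not good. For large $r_0$, Chebyshev's inequality gives $p_{j+1}\le8p_j/k_j\le p_j/2$. So, for a large constant $r_0$, all squares containing $o$ or $z$ are good with probability at least $1-\delta$. We always select these squares. Only the level-$J$ cluster containing them takes part.

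*Sampling.* Suppose that each talker $x$ holds a bit $b_x=\pm1$. Assign to each station a set $\mathcal C$ of $n$ talkers in its own level-$j$ square, and let $\bar b$ be their average bit. We claim that in two slots each talker can obtain a bit of mean
$$c_0\sqrt{nr_j^{-\alpha}}\;\bar b,\tag{12}$$
independently across stations given the past. Here $c_0>0$ is a constant.

In the first slot every talker sends $\sqrt Mb_x$. Listener $y$ computes $Q=\sum_{x\in\mathcal C}G_t(x,y)/\sqrt{\ell(x,y)}$ and takes the sign of $\operatorname{Re}(\bar QY_y)$. The pair $(Q,Y_y)$ is circular Gaussian with covariance $\sqrt Mn\bar b$. The variance of $Q$ is at most $n(2r_j)^\alpha$. The variance of $Y_y$ is bounded and does not depend on the bits.

Normalise $Q$ and $Y_y$ to unit variance, and let $\varrho$ be their correlation. Then $|Q\pm Y_y|^2$ are independent exponential variables with means $2(1\pm\varrho)$. So the sign has mean exactly $\varrho$. This equals $\bar b$ times a known factor, which is at least $c\sqrt{nr_j^{-\alpha}}$.

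In the second slot the listeners pass these signs to their talkers by the same method, at the cost of a constant factor. Independent random flips reduce the mean to exactly (12). The law of the result does not depend on the bits outside $\mathcal C$, so different clusters operate independently in spite of the interference.

*Recursion.* Fix an integer $\tau\ge16$ and put $\kappa_j=c_0\sqrt{n_{j+1}r_{j+1}^{-\alpha}}$. Procedure $\mathcal A_j$ acts on a level-$j$ cluster. Each station supplies $\tau$ bits and receives one bit.

In $\mathcal A_0$, a station averages its bits, adds a uniform variable on $[-4/\sqrt\tau,4/\sqrt\tau]$, and outputs the sign. Procedure $\mathcal A_{j+1}$ is as follows.

1. Run $\mathcal A_j$ in all $k_j$ subclusters. Let $\bar b$ be the average of all the outputs.
2. Using the seed, the cluster draws a common $D$, uniform on $[-4/\sqrt{k_j},4/\sqrt{k_j}]$. Each station samples $\tau$ bits from the whole cluster. It replaces each of them, with probability $1/2$, by an independent bit of mean $\kappa_jD$. The bits are now conditionally i.i.d. with mean $\kappa_j(\bar b+D)/2$.
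3. Run $\mathcal A_j$ on these bits in all subclusters.

Thus $\mathcal A_j$ takes $2\tau(2^j-1)$ slots.

Let $F_j(u)$ be the mean of an output of $\mathcal A_j$ when the inputs are i.i.d. with mean $u$. It is the same at every station. By induction, raising the inputs stochastically raises the outputs, and negating the inputs negates the outputs in law. So $F_j$ is odd and nondecreasing. For $u>0$, the subcluster averages in step 1 are i.i.d. with mean $F_j(u)$, and they dominate the symmetric law obtained for $u=0$. Also
$$F_{j+1}(u)=\mathbb EF_j\big(\kappa_j(\bar b+D)/2\big).$$

Put $u_j=500^{j+1}/\sqrt{\tau n_j}$ and $A_j=\prod_{i<j}(1+500/\sqrt{k_i})$. We may assume $A_j\le1.1$. Suppose that
$$\kappa_j\ge20\sqrt{k_j}\,u_j\qquad(0\le j<J).\tag{13}$$
We claim that
$$F_j(u)\ge(A_j+u_j/u)^{-1}\qquad(0<u\le1).\tag{14}$$
For $j=0$ this is Lemma 3.10 with $F=\operatorname{sign}$ and $k=\tau$. For the inductive step, (13) allows us to apply that lemma to $F(u)=F_j(\kappa_ju)$. It gives
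$$\frac1{F_{j+1}(u)}\le A_j+\frac{500}{\sqrt{k_j}}\Big(A_j+\frac{u_j}u\Big)=A_{j+1}+\frac{u_{j+1}}u.$$

*Sending the bit.* The source passes $U$ to its own station in a constant number of slots, with error at most $\epsilon/4$. By symmetry take $U=1$.

Suppose that the average bit in the level-$j$ cluster of the source is at least $1/2$. Every station of the enclosing level-$(j+1)$ cluster samples $\tau$ bits from that cluster. By (12) and (13), their mean is at least $\kappa_j/(2\sqrt{k_j})\ge10u_j$. All subclusters then run $\mathcal A_j$. By (14), their averages are conditionally independent, with means at least $5/6$. So the average bit in the level-$(j+1)$ cluster is at least $1/2$, except with probability $9/k_j$.

Do this for $j=0,\dots,J-1$. We may assume $\sum9/k_j\le\epsilon/4$. Repeat the last step a constant number of times, from the same stored bits. The station in the square of $z$ takes the majority of its outputs and passes it to $z$. Each of these two operations can be given error at most $\epsilon/4$. The total error is at most $\epsilon$ and the total time is $O(\tau2^J)$.

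*Parameters.* Since $4\cdot500^2<2^{20}$, condition (13) holds if
$$\log_2\tau+4e_j-\alpha e_{j+1}\ge20j+C.$$

For $\alpha<4$, take $e_j=\lfloor(4/\alpha)^j\rfloor-1+K_0j$, with a large integer $K_0\ge20/(4-\alpha)$. Then $\sum k_j^{-1/2}$ is small and a constant $\tau$ suffices. The least $J$ with $r_J>R$ satisfies $2^J=O((\log R)^\Delta)$.

For $\alpha=4$, take $J=\lceil\sqrt{\log_2R}\,\rceil+1$, $e_j=jJ$ and $\tau=\lceil2^{24J+C}\rceil$. Then $\sum_{j<J}k_j^{-1/2}\to0$ and $\log(\tau2^J)=O(\sqrt{\log R})$. $\square$

We can now combine the lower and upper bounds.

**Definition 3.12.** The *optimal information velocity* over distance $R$ is $v(R)=R/T(R)$.

**Theorem 3.13 (Optimal delay and velocity).** *Let $\lambda,M,\mathsf N>0$, $\alpha>2$ and $\epsilon\in(0,1/2)$. Limits are in probability as $R\to\infty$. In all the cases below there is $c>0$ with $\mathbb P(v(R)\ge c)\to1$.*

*(a) In the coherent model,*
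$$\begin{aligned}
T(R)&\asymp(\log R)^{1/\log_2(4/\alpha)}&&\text{if }2<\alpha<4,\\
\log T(R)&\asymp\sqrt{\log R}&&\text{if }\alpha=4,\\
T(R)&\asymp R^{\alpha-4}&&\text{if }4<\alpha<5,\\
T(R)&\asymp R&&\text{if }\alpha>5.
\end{aligned}$$
*If $\alpha=5$, then $\log T(R)/\log R\to1$.*

*(b) In the coherent model with the average constraint, $\log T(R)/\log R\to\min\{1,(\alpha-4)^+\}$. Moreover $T(R)\asymp R$ if $\alpha>5$.*

*(c) In the noncoherent model, $\log T(R)/\log R\to\min\{1,(2\alpha-6)^+\}$. Moreover $T(R)\asymp R^{2\alpha-6}$ if $3<\alpha<7/2$, and $T(R)\asymp R$ if $\alpha>7/2$.*

*In particular, $v(R)\to\infty$ for $\alpha<\alpha_c$ and $v(R)\asymp1$ for $\alpha>\alpha_c$, where $\alpha_c=5$ in (a) and (b), and $\alpha_c=7/2$ in (c).*

**Proof.** The upper bounds on $T(R)$ are Propositions 3.8, 3.9 and 3.11. The number $\nu(\alpha-2)-2$ equals $\alpha-4$ in the coherent model and $2\alpha-6$ in the noncoherent model. When it is not positive, Proposition 3.9 applies with every $\theta\in(0,1)$. A protocol that obeys the peak constraint also obeys the average constraint.

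The lower bounds follow from (6), the corresponding part of Lemma 3.4, and Propositions 3.5 and 3.6. For the limits of $\log T(R)/\log R$, let $s$ increase to $\alpha\wedge5$ in (a) and (b), and to $(2\alpha-2)\wedge5$ in (c). Here we use that $H(s,\Gamma)$ implies $H(s',\Gamma)$ for $s'<s$. For $3<\alpha<7/2$ in (c), the second choice in Lemma 3.4(c) gives $\mathbb P(T(R)<t)\le CtR^{6-2\alpha}$. $\square$

**Remark 3.14.** The same orders hold for a packet of any fixed number $b$ of bits. The lower bounds apply to its first bit, and the bits can be sent one after another, each with error $\epsilon/b$.

## Conclusion

With arbitrary coding, a Poisson wireless network carries information at positive velocity for all parameter values, under a fixed peak power. For path-loss exponents below $5$, or below $7/2$ without channel knowledge, cooperation makes the delay grow more slowly than the distance. Above these thresholds no protocol beats a single chain of relays by more than a constant factor.

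Several questions remain. We have not decided whether the velocity is bounded at $\alpha=\alpha_c$. For the noncoherent model with $\alpha\le3$ we have shown only that the delay is $R^{o(1)}$. Our protocols also use the node locations and devote the whole network to one message. It would be useful to know how much of the gain survives with local knowledge, or with many simultaneous messages.
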